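\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Capa}{\mathsf{Cap}}
\newcommand{\poly}{\operatorname{poly}}

\title{Explicit Capacity-Achieving Codes for DNA Storage\\ with Arbitrary Strand Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In DNA storage, a message is written on $M$ strands of length $L=\Theta(\log M)$. Each strand produces a random collection of noisy reads, and the decoder receives all the reads mixed together. Polynomial-time codes are known to reach capacity in special cases, such as symmetric substitution noise with the reads already grouped by strand. Whether they can do so in general has remained open.

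We construct deterministic polynomial-time codes that reach capacity for arbitrary noise acting independently on different strands, assuming only moment bounds on the number and length of the reads. The noise may include insertions, deletions, breakage, loss, and synthesis errors shared by all reads of a strand. When each strand yields $O(1)$ reads, the gap to capacity is $O(\log\log M)$ bits per strand. We also obtain polynomial-time capacity-achieving codes for noisy torn-paper and shotgun sequencing channels.

The code stores one row of an array on each strand and recovers the array column by column, with undecided rows serving as erasures. Each row searches the whole pool using a \emph{containment score}, so the reads are never clustered. A matching converse shows that the best average score equals the capacity up to the same gap.
\end{abstract}

\section{Introduction}

In the \emph{DNA storage} problem, an encoder writes a message on $M$ strands $x_1,\dots,x_M\in\Sigma^L$. Strand $x_i$ independently produces a random multiset $Y_i$ of \emph{reads}. The decoder must recover the message from the \emph{pool} $T=Y_1+\dots+Y_M$, in which reads carry no record of their origin. The problem models archival storage in synthetic DNA~\cite{GHP15,SH21}; see~\cite{SH22} for a survey.

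By Fano's inequality, a code with error probability $\eps$ stores at most $(\Capa+1)/(1-\eps)$ bits, where
\[
\Capa:=\max_{X=(X_1,\dots,X_M)} I(X;T).
\]
The maximum is over all joint distributions of the strands. Three kinds of codes have been used to approach this bound.

\textbf{1)} Concatenated codes give every strand an index and an inner code, and protect the strands with an outer code~\cite{GHP15,SH21}. They are efficient, and are optimal when each strand is read once through a binary symmetric channel~\cite{SH21,LR26b}. A single inner rate wastes information, however, when some strands are read better than others~\cite{Wei22}.

\textbf{2)} Random codes exploit multiple reads~\cite{LSWY23,WM22}, and capacity results also cover synthesis errors~\cite{GPRK26}. These results concern memoryless substitutions, and their upper and lower bounds match only under conditions on the parameters. They do not supply polynomial-time codes.

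\textbf{3)} Layered codes alternate between decoding along strands and across them. Wang and Guruswami~\cite{WG24} reach capacity in this way for symmetric memoryless noise, once the reads have been clustered by strand. Layered codes also reach the capacity of the noiseless torn-paper channel~\cite{XW26,LR26a}.

What is missing is a code for general noise:
\begin{quote}
\emph{Does every DNA storage channel admit capacity-achieving codes with polynomial-time construction, encoding and decoding, even with insertions, deletions and correlated reads?}
\end{quote}

\subsection{Our Results}

The answer is yes, and no shared randomness is needed. The construction takes the probabilities of the single-strand channel as input. Throughout, $L=\Theta(\log M)$.

\begin{theorem}[Main result: Theorem~\ref{thm:main}]
Suppose that each strand yields $O(1)$ reads of length $O(L)$, with an arbitrary joint distribution. For $M^{-1/2}\le\eps\le1/2$, there is a deterministic code storing at least
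\[
\Capa-O\bigl(M(\log\log M+\log(1/\eps))\bigr)
\]
bits that recovers every message with probability at least $1-\eps$. In addition:
\begin{itemize}
\item \textbf{Efficiency:} construction, encoding and decoding take deterministic time $\poly(M)$.
\item \textbf{Computing the capacity:} the construction finds $\Capa/M$ to within $O(\log\log M)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Capacity-achieving codes: Corollaries~\ref{cor:dna} and~\ref{cor:long}]
Deterministic polynomial-time codes with inverse-polynomial maximal error achieve every rate below capacity on the following channels:
\begin{enumerate}
\item DNA storage channels in which a strand's number of reads has bounded moments and its reads have expected total length $O(L)$;
\item torn-paper and shotgun sequencing channels with memoryless substitution noise.
\end{enumerate}
\end{corollary}

Table~\ref{tab} places these results among earlier ones. The degree of our polynomial running time grows with the number of reads used per strand, and in the corollary it grows as the rate approaches capacity. Our expression for the capacity is not single-letter. None is known even for the ordinary deletion channel.

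\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Scheme}&\textbf{Noise}&\textbf{Optimal when}&\textbf{Decoding}\\
\midrule
Concatenation \cite{SH21,LR26b}&binary symmetric&one read per strand&polynomial\\
Random codes \cite{LSWY23,WM22}&memoryless&strands are long enough&exponential\\
Geno-weaving \cite{WG24}&symmetric memoryless&reads are clustered&polynomial\\
Torn-paper codes \cite{LR26a}&breaks only&always&polynomial\\
\textbf{This work}&arbitrary within a strand&always&polynomial\\
\bottomrule
\end{tabular}
\caption{Representative capacity-achieving schemes for unordered reads.}
\label{tab}
\end{table}

\subsection{Technical Overview}

\subsubsection{Rows, columns and erasures}
We start from the set reconciliation sketch of Liu, Xu, Yang and Zhou~\cite{LXYZ26}. There, each row of an array becomes decodable after a prefix whose length the encoder does not know. The columns are protected separately and recovered in order. Decoded rows predict their remaining entries, while undecided rows are erasures at known positions. The cost is then governed by the average prefix length, rather than the largest.

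We store one row on each strand. Suppose that a row can be identified from the pool once at most $J$ of its bits remain unknown, where $J$ is random. When $r$ bits remain in every row, a fraction $\Pr[J\ge r]$ of the rows can predict the next column. That column can therefore use an erasure code of this rate. Summing over $r$ gives $\E J$ bits per strand.

\subsubsection{The containment score}
A row must recognize its strand without knowing which reads are its own. For a small multiset $z$ of reads, let $W(z|x)$ be the probability that strand $x$ produces all of $z$. Let $q(z)$ estimate the probability that a random pool contains $z$, \emph{possibly by combining reads of several strands}. We score a candidate $x$ by
\[
J(x,T)\approx\log\max_{z\subseteq T}\frac{W(z|x)}{q(z)}.
\]
A wrong candidate reaches score $r$ with probability about $2^{-r}$ at most. The true strand scores at least $J(x_i,Y_i)$, using its own reads alone. With one read per strand, this is the positive part of the information density minus $\log M$.

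\subsubsection{Why no code does better}
Let $q_X(y)$ be the analogue of $q(y)$ when the stored strands $X$ are known. Up to lower-order terms, we prove
\[
\Ent(T)\le\sum_i\E\log\frac1{q(Y_i)},\qquad
\Ent(T|X)\ge\sum_i\E\log\frac1{q_X(Y_i)}.
\]
We then reveal a small random sample of the strands and update $q$. After that, the only substantial advantage of $q_X$ in explaining $Y_i$ is that it knows $x_i$. This advantage is bounded by the containment score.

\subsection{Related Work}

\paragraph{Layered decoding.}
The worker--manager formulation, the extra wait that suppresses false predictions, and the final repair step follow~\cite{LXYZ26}; we do not need its recursive sketch. Layered decoding goes back to generalized concatenation~\cite{BZ74}. Its closest use for unordered strands is geno-weaving~\cite{WG24}, followed by the torn-paper codes of~\cite{XW26,LR26a}. The new ingredients here are the containment score, the proof that it is optimal for every strand channel, and an efficient way to choose the strands.

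\paragraph{Capacity of unordered channels.}
The torn-paper and shotgun sequencing channels were introduced in~\cite{SV21} and~\cite{RVS22}. Walter et al.~\cite{WAWW26} study codes for noisy torn paper. Liu and Raviv~\cite{LR26b} determine the capacities of the torn-paper and shuffling channels under binary symmetric noise. They ask for converses covering other noise, insertions and deletions, loss, and repeated reads. Theorem~\ref{thm:converse} covers all of these for strands of logarithmic length. Our proofs use none of the earlier capacity results.

\paragraph{Removing randomness.}
Our encoder searches for a mask that makes its message easy to decode, as in the edit codes of Cheng, Jin, Li and Wu~\cite{CJLW22}. The mask is a variant of the small-bias generator of~\cite{AGHP92}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:con} defines the code. Section~\ref{sec:tools} collects the estimates used in both directions. Section~\ref{sec:perf} bounds the length and error of the code. Section~\ref{sec:main} proves the converse and derives the main results. Appendix~\ref{app} contains the deferred proofs.

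\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

Logarithms are binary, $[M]=\{1,\dots,M\}$, and $\Ent$ denotes entropy. For multisets, the symbols $+$, $-$, $\subseteq$ and $|\cdot|$ respect multiplicities.

Let $\X$ be the set of strands and $\mathcal R$ a finite set of reads. Let $b$ be an integer such that $M$, $|\X|$ and $|\mathcal R|+1$ are at most $2^b$. A \emph{pattern} is a multiset of at most $k$ elements of $\mathcal R$. The set $\Z$ of patterns, which includes $\varnothing$, has size at most $2^{kb}$.

\begin{definition}[Bounded strand channel]
A bounded strand channel assigns to each $x\in\X$ a random pair $(Y,Y^+)$. Here $Y$ is a pattern, and $Y^+\supseteq Y$ is a finite multiset of arbitrary strings. On input $x_1,\dots,x_M$, the pairs $(Y_i,Y_i^+)$ are independent. We put
\[
T=\sum_iY_i,\qquad T^+=\sum_iY_i^+,\qquad \Capa=\max_X I(X;T).
\]
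An \emph{envelope of mass $B$} is a function $W$ with values in $[0,1]$ such that, for all $x\in\X$ and $z\in\Z$,
\[
\Pr[z\subseteq Y^+\mid x]\le W(z|x),\qquad \sum_{z'\in\Z}W(z'|x)\le B.
\]
\end{definition}

Note that $W(\varnothing|x)=1$, so $B\ge1$. The basic case is $Y^+=Y$, where $W(z|x)=\Pr[z\subseteq Y\mid x]$ has mass $2^k$. In the applications, $Y^+-Y$ consists of reads that we must tolerate but do not need.

We assume that $k\ge1$ is constant, $b=O(\log M)$, $B\le\log^{O(1)}M$, $M^{-1/2}\le\eps\le1/2$, and $M$ is sufficiently large. Hidden constants may depend on the constants in these assumptions. Put
\[
\Delta:=\log\log M+\log(1/\eps).
\]
The algorithms receive the tables $\Pr[Y=y\mid x]$ and $W(z|x)$, whose entries are rationals of $\poly(M)$ bits. Both tables have size $\poly(M)$. Decoding time excludes one scan of the received reads.

\subsection{Tools from prior work}

\begin{proposition}[Reed--Solomon codes, \cite{Rot06,Sho90}]
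Let $0\le d\le g\le2^w$. Evaluating polynomials of degree less than $d$ at $g$ points of $\F_{2^w}$ gives an $\F_2$-linear code with $dw$ message bits. Any $d$ entries determine the codeword, and any $\lfloor(g-d)/2\rfloor$ errors can be corrected. These operations, including building the field, take deterministic time $\poly(g,w)$.
\end{proposition}

We also use the fact that a uniformly random polynomial of degree at most $k$ over a finite field takes independent uniform values at any $k+1$ distinct points.

\section{Construction}\label{sec:con}

\subsection{Scores and the choice of strands}\label{sec:score}

An \emph{intensity} is a nonnegative function $m$ on nonempty patterns. Its \emph{mass} is $\sum_zm(z)$. For $y\in\Z$, define
\[
q_m(y):=\max_{y=z_1+\dots+z_r}\ \prod_{j=1}^r\min\{1,m(z_j)\},
\]
where the parts $z_j$ are nonempty and $q_m(\varnothing)=1$. This quantity is nondecreasing in $m$. Joining two decompositions gives
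\begin{equation}\label{eq:super}
q_m(y+y')\ge q_m(y)\,q_m(y')\qquad\text{whenever }y+y'\in\Z.
\end{equation}

\begin{definition}[Containment score]
For a nonempty $U\subseteq\X$, a strand $x$ and a finite multiset $F$, let
\[
m_U(z):=2^{-kb}+\frac M{|U|}\sum_{x'\in U}W(z|x'),\qquad
J_U(x,F):=\Bigl\lfloor\log\max_{z\in\Z,\ z\subseteq F}\frac{W(z|x)}{q_{m_U}(z)}\Bigr\rfloor.
\]
Put $D_U(x):=\E[J_U(x,Y)\mid x]$, and let $\Phi(U)$ be the average of $D_U(x)$ over $x\in U$.
\end{definition}

The intensity $m_U$ has mass at most $2BM$, and $q_{m_U}\ge2^{-kb}$. The score is nondecreasing in $F$, and taking $z=\varnothing$ shows that it is nonnegative. For $x\in U$, the one-part decomposition gives $q_{m_U}(z)\ge2^{-b}W(z|x)$. Hence
\begin{equation}\label{eq:range}
0\le J_U(x,F)\le b\qquad(x\in U).
\end{equation}

\paragraph{Strand selection.}
Start with $V=\X$. In rounds $j=1,2,\dots$, do the following until $V$ is empty.
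\begin{enumerate}
\item Let $U_j$ consist of the first $2^{\lfloor\log|V|\rfloor}$ elements of $V$.
\item Delete from $V$ every $x\in U_j$ with $D_{U_j}(x)<\Phi(U_j)+1$.
\end{enumerate}
Each round deletes at least one strand, so this takes time $\poly(M)$. Let $\Phi^*:=\max_j\Phi(U_j)$, and let $U$ be a set $U_j$ attaining the maximum. We abbreviate $J=J_U$ and $q=q_{m_U}$.

\subsection{The layered code}

\paragraph{Parameters.}
Set
\[
\begin{gathered}
w=\lceil\log(4b^4/\eps)\rceil,\qquad g=2^w,\qquad G=\lfloor M/g\rfloor,\\
S=\lceil b/w\rceil,\qquad c=\lceil\log(8gb^2Bk^k/\eps)\rceil.
\end{gathered}
\]
Then $w,c=O(\Delta)$. For large $M$ we also have $w\le b$, $Sw\le2b$, and $g,G\ge b$. If $\Phi^*\le c+w+5$, we use a code with a single message. Assume from now on that $\Phi^*>c+w+5$.

For each column $s\in[S]$, with $x$ uniform in $U$, put
\[
\tau_s=(S-s+1)w+c,\qquad p_s=\Pr[J(x,Y)\ge\tau_s],\qquad
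d_s=\max\{0,\lfloor(p_s-1/b)g\rfloor\}.
\]
Thus $\tau_s$ is the number of unknown bits in a row before column $s$, plus a wait of $c$ bits. Finally, let
\[
\kappa=w\sum_sd_s,\qquad N=\kappa\,(G-2\lceil G/b\rceil),\qquad f=Ckb,
\]
where $C$ is a sufficiently large absolute integer. Lemma~\ref{lem:len} shows that $2^\kappa\ge G$ and $N>2f$.

Embed $[M]\times\F_{2^w}^S$ in $\F_{2^{3b}}$. A polynomial of degree at most $k$ over this field, with its output truncated to $\log|U|$ bits, defines a map $h:[M]\times\F_{2^w}^S\to U$. There are $\poly(M)$ such polynomials. For a random one, the values of $h$ are uniform and $(k+1)$-wise independent.

\paragraph{Encoding.}
The code uses one fixed $h$, and a mask $(\alpha,\beta)\in\F_{2^f}^2$ that depends on the message $a\in\F_2^{N-2f}$. Both are chosen in Section~\ref{sec:derand}.
\begin{enumerate}
\item Let $\gamma(\alpha,\beta)$ be the first $N-2f$ bits of $(\alpha\beta,\alpha^2\beta,\dots,\alpha^N\beta)$. Form
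\begin{equation}\label{eq:mask}
v=(\alpha,\ \beta,\ a+\gamma(\alpha,\beta))\in\F_2^N.
\end{equation}
\item Encode $v$ with an outer Reed--Solomon code over $\F_{2^\kappa}$ of length $G$ that corrects $\lceil G/b\rceil$ errors.
\item Split each outer symbol into pieces of $d_1w,\dots,d_Sw$ bits. Encode piece $s$ as a Reed--Solomon column of length $g$ and dimension $d_s$ over $\F_{2^w}$. These columns form a \emph{group} of $g$ rows.
\item Stack the groups and append zero rows to obtain $u_1,\dots,u_M\in\F_{2^w}^S$. Store the strands $x_i=h(i,u_i)$.
\end{enumerate}
The array $(u_i)_i$ is an $\F_2$-linear function of $v$.

\paragraph{Decoding.}
The decoder receives any multiset $T'$ with $T\subseteq T'\subseteq T^+$. It processes each group separately, with one \emph{worker} per row and one \emph{manager}. For $s=1,\dots,S$:
\begin{enumerate}
\item Worker $i$ lists all rows $u$ that extend its $s-1$ recovered symbols and satisfy $J(h(i,u),T')\ge\tau_s$. If there is exactly one, it predicts symbol $s$ of that row. Otherwise it returns $\perp$.
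\item The manager interpolates column $s$ from the first $d_s$ predictions and gives each worker its entry. If there are too few predictions, it uses the zero column.
\end{enumerate}
This produces an estimate of each outer symbol. The decoder corrects these estimates with the outer code, reads $(\alpha,\beta)$ from $v$, and removes the mask. All enumerations, over rows and over patterns, have size $\poly(M)$.

\section{Probabilistic tools and the decoding framework}\label{sec:tools}

\subsection{Containment and entropy bounds}

The four lemmas below are proved in Appendix~\ref{app}.

Fix an intensity $m$, and call a nonempty pattern $z$ \emph{light} if $m(z)<1$. For $y\in\Z$ and $\mathbf x=(x_1,\dots,x_M)$, define
\[
\pi_m(y;\mathbf x):=\sum_{\Pi}\ \sum_{\varphi}\ \prod_{\text{light blocks }z\text{ of }\Pi}W(z|x_{\varphi(z)}).
\]
Here $\Pi$ ranges over set partitions of the elements of $y$, with repeated elements regarded as distinct. The map $\varphi$ ranges over injections from the light blocks to $[M]$. If no block is light, the inner sum is $1$.

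\begin{lemma}[Containment]\label{lem:contain}
For every $\mathbf x$, we have $\Pr[y\subseteq T^+\mid\mathbf x]\le\pi_m(y;\mathbf x)$. Suppose that the $x_i$ are $k$-wise independent, possibly constant, and that $\sum_i\E W(z|x_i)\le m(z)$ for all nonempty $z$. Then
\[
\E\,\pi_m(y;\mathbf x)\le k^kq_m(y).
\]
\end{lemma}

\begin{lemma}[Pool entropy from above]\label{lem:upper}
Let $m$ be a positive intensity of mass at most $\Gamma M$, where $\Gamma\ge1$. For any jointly distributed patterns $Y_1,\dots,Y_M$,
\[
\Ent\Bigl(\sum_iY_i\Bigr)\le\sum_i\E\log\frac1{q_m(Y_i)}+M\bigl(k\log(2\Gamma)+1\bigr).
\]
\end{lemma}

\begin{lemma}[Pool entropy from below]\label{lem:lower}
Let $Y_1,\dots,Y_M$ be independent patterns with sum $T$, and put $p(y)=\Pr[y\subseteq T]$. Then
\[
\Ent(T)\ge\sum_i\E\log\frac1{p(Y_i)}.
\]
\end{lemma}

\begin{lemma}[Small bias]\label{lem:bias}
Fix $a$, and let $(\alpha,\beta)$ be uniform in~\eqref{eq:mask}. Every nontrivial character $\chi$ of $\F_2^N$ satisfies $|\E\chi(v)|\le N2^{-f}$.
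\end{lemma}

\subsection{From row estimates to recovery}

The following events refer to the true array, so they do not depend on the decoder's earlier decisions.

\begin{definition}[Ready and fooled rows]
Row $i$ is \emph{ready at $s$} if $J(x_i,Y_i)\ge\tau_s$. A \emph{rival of $i$ at $s$} is a row $u\ne u_i$ with the same first $s-1$ symbols as $u_i$. Row $i$ is \emph{fooled} if, for some $s$, a rival $u$ at $s$ has $J(h(i,u),T^+)\ge\tau_s$. A group is \emph{good} if none of its rows is fooled and, for every $s$, at least $d_s$ of its rows are ready at $s$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}[Recovery]\label{lem:recover}
If at most $G/b$ groups are bad, the decoder returns the message for every $T'$ with $T\subseteq T'\subseteq T^+$.
\end{lemma}
\begin{proof}
Consider a good group whose first $s-1$ columns have been recovered correctly. Since $T'\subseteq T^+$ and no row is fooled, the list of worker $i$ contains nothing but possibly $u_i$. So every prediction is correct. Since $Y_i\subseteq T'$, each ready row does make a prediction. The manager therefore recovers column $s$. By induction the whole group is recovered, and the outer code corrects the bad groups.
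\end{proof}

\section{Performance of the layered code}\label{sec:perf}

\subsection{Performance guarantee and proof overview}

\begin{theorem}[Performance of the code]\label{thm:code}
The map $h$ and the masks can be chosen in deterministic time $\poly(M)$ so that, for every message, the hypothesis of Lemma~\ref{lem:recover} holds with probability at least $1-\eps$. The code stores at least $M\Phi^*-O(M\Delta)$ bits.
\end{theorem}

We first sum the column dimensions. We then bound the expected number of bad groups by an explicit function $\Psi(h,v)$. Each term of $\Psi$ involves at most $k+1$ rows, which lets us find both $h$ and the mask by search.

\subsection{Column rates and row predictions}

\begin{lemma}[Message length]\label{lem:len}
We have $N\ge M(\Phi^*-c-w-14)$. Moreover, $2^\kappa\ge G$ and $2f<N\le2bM$.
\end{lemma}
\begin{proof}
By~\eqref{eq:range}, a score $J$ of a strand in $U$ is at most $Sw$. It therefore meets at least $(J-c)/w-1$ of the thresholds $\tau_s$. Averaging gives $w\sum_sp_s\ge\Phi^*-c-w$, and so
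\[
\frac\kappa g\ge w\sum_sp_s-Sw\Bigl(\frac1b+\frac1g\Bigr)\ge\Phi^*-c-w-4>1.
\]
In particular, $\kappa\ge g\ge b\ge\log G$. Since $M/g\ge b$,
\[
G-2\lceil G/b\rceil\ge\frac Mg\Bigl(1-\frac2b\Bigr)-3\ge\frac Mg\Bigl(1-\frac5b\Bigr).
\]
Together with $\kappa/g\le Sw\le2b$, this gives $N\ge M(\kappa/g-10)$ and $N\le2bM$. It also gives $N\ge M/2>2f$ for large $M$.
\end{proof}

Fix $h$ and $v$, and hence the strands $\mathbf x$. Let $R_{j,s}$ count the rows of group $j$ that are ready at $s$. Define $\Psi=\Psi_1+\Psi_2$, where
\begin{align*}
\Psi_1(h,v)&=\sum_{i,s}\ \sum_{u\text{ rival of }i\text{ at }s}2^{-\tau_s}\sum_{z\in\Z}\frac{W(z|h(i,u))}{q(z)}\,\pi_{m_U}(z;\mathbf x),\\
\Psi_2(h,v)&=\frac{b^2}{g^2}\sum_{j,s}\E\bigl[(R_{j,s}-p_sg)^2\mid\mathbf x\bigr].
\end{align*}

\begin{lemma}[Bad groups]\label{lem:bad}
For fixed $h$ and $v$, the expected number of bad groups is at most $\Psi(h,v)$. For every fixed $v$ and random $h$,
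\[
\E_h\Psi(h,v)\le\frac{\eps G}{2b}.
\]
\end{lemma}
\begin{proof}
A rival $u$ reaches $\tau_s$ only if $T^+$ contains a pattern $z$ with $2^{-\tau_s}W(z|h(i,u))/q(z)\ge1$. A union bound and Lemma~\ref{lem:contain} show that $\Psi_1$ bounds the expected number of fooled rows. If $R_{j,s}<d_s$, then $|R_{j,s}-p_sg|>g/b$. Markov's inequality shows that $\Psi_2$ bounds the expected number of such pairs $(j,s)$. This proves the first claim.

Now let $h$ be random. Each term of $\pi_{m_U}(z;\mathbf x)$ uses $h$ at no more than $k$ points $(i',u_{i'})$. A rival point $(i,u)$ differs from all of them, even when $i'=i$. Independence and Lemma~\ref{lem:contain} give
\[
\E_h\bigl[W(z|h(i,u))\,\pi_{m_U}(z;\mathbf x)\bigr]\le k^kq(z)\,\E_hW(z|h(i,u)).
\]
A row has at most $2^{\tau_s-c}$ rivals at $s$. Summing over $z$, and using $M\le2gG$ and $S\le b$, we obtain
\[
\E_h\Psi_1\le MS\,2^{-c}k^kB\le\frac{\eps G}{4b}.
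\]

Over the randomness of $h$ and the channel, the events that rows are ready at $s$ are pairwise independent and have probability $p_s$. Thus $\E(R_{j,s}-p_sg)^2\le g$, and
\[
\E_h\Psi_2\le\frac{Gb^3}{g}\le\frac{\eps G}{4b}.\qedhere
\]
\end{proof}

\subsection{Fixing the hash and the mask}\label{sec:derand}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
\emph{Length.} The single-message code meets the bound when $\Phi^*\le c+w+5$. Otherwise the code stores $N-2f$ bits, and Lemma~\ref{lem:len} applies.

\emph{Local terms.} In $\Psi_1$, expand $\pi_{m_U}$ and write the sum over rivals as a sum over all rows $u$ with an indicator. In $\Psi_2$, expand each square as a sum over pairs of rows. This expresses $\Psi(h,\cdot)$ as a sum of $2^{O(kb)}$ terms, with an absolute constant in the exponent. Each term is computable from the channel tables, has absolute value at most $2^{kb}$, and depends on at most $k+1$ rows. It is therefore a function of at most $2b(k+1)$ linear forms in $v$.

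\emph{Choosing $h$.} For uniform $v$, these linear forms are uniform on a subspace that we can compute and enumerate. So $\E_v\Psi(h,v)$ is computable in time $\poly(M)$. We try every $h$. By Lemma~\ref{lem:bad}, we find one with $\E_v\Psi(h,v)\le\eps G/(2b)$.

\emph{Choosing the mask.} A function of $r$ linear forms has at most $2^r$ nonzero Fourier coefficients, each bounded by its maximum absolute value. Hence the absolute values of the Fourier coefficients of $\Psi(h,\cdot)$ sum to $2^{O(kb)}$. For each message, Lemma~\ref{lem:bias} gives
\[
\E_{\alpha,\beta}\Psi(h,v)\le\frac{\eps G}{2b}+N2^{-f}2^{O(kb)}\le\frac{\eps G}b.
\]
The last step holds for sufficiently large $C$, because $N\le2bM$ and $\eps G/b\ge2^{-b}$. The encoder tries all $2^{2f}=\poly(M)$ masks and takes the first with $\Psi(h,v)\le\eps G/b$.

\emph{Recovery.} By Lemma~\ref{lem:bad} and Markov's inequality, more than $G/b$ groups are bad with probability at most $\eps$.
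\end{proof}

\section{Converse analysis and the main theorem}\label{sec:main}

\subsection{Proof overview}

\begin{theorem}[Converse]\label{thm:converse}
Every bounded strand channel satisfies $\Capa\le M\Phi^*+O(M\log\log M)$.
\end{theorem}

Strand selection supplies one intensity under which every strand has expected score at most $\Phi^*+2$. We add to it the intensity of a random sample of the stored strands. We then compare the result with the intensity of all the stored strands, and apply the two entropy bounds.

\subsection{Reference intensities and exceptional strands}

Put $m^*:=\sum_jm_{U_j}$ and
\[
J^*(x,y):=\log\max_{z\subseteq y}\frac{W(z|x)}{q_{m^*}(z)}\ \ge0.
\]

\begin{lemma}[One intensity for all strands]\label{lem:ref}
The mass of $m^*$ is at most $6b^2BM$. For every $x\in\X$, we have $\E[J^*(x,Y)\mid x]\le\Phi^*+2$.
\end{lemma}
\begin{proof}
By Markov's inequality and~\eqref{eq:range}, round $j$ deletes at least a fraction $1/(\Phi(U_j)+1)\ge1/(b+1)$ of $U_j$. This is at least a fraction $1/(2b+2)$ of $V$. Since $|\X|\le2^b$, there are at most $3b^2$ rounds. Each adds mass at most $2BM$.

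Suppose that $x$ is deleted in round $j$. Since $m^*\ge m_{U_j}$, we have $J^*(x,y)\le J_{U_j}(x,y)+1$. The expectation of the right side is less than $\Phi(U_j)+2$.
\end{proof}

Let $X=(X_1,\dots,X_M)$ have any distribution. Independently of $X$ and the channel, choose $A\subseteq[M]$ by including each index independently with probability $1/b$. Define
\[
\lambda(z)=\sum_{i\in[M]}W(z|X_i),\qquad
\mu(z)=m^*(z)+\sum_{i\in A}W(z|X_i),\qquad t=4B^2b^3.
\]
Call an index $i$ \emph{exceptional} if either of the following holds.
\begin{enumerate}
\item[(a)] Some nonempty $z\subseteq Y_i$ has $\lambda(z)>t\max\{W(z|X_i),\mu(z)\}$.
\item[(b)] Some patterns $z_1,\dots,z_k$, possibly empty, have sum $z\subseteq Y_i$ and satisfy
\[
\prod_jW(z_j|X_i)>bB^k\,W(z|X_i).
\]
\end{enumerate}

\begin{lemma}[Few exceptional strands]\label{lem:exc}
The expected number of exceptional indices is at most $2M/b$.
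\end{lemma}
\begin{proof}
Condition on $X$. For (a), fix $z$ with $\lambda:=\lambda(z)>0$, and put
\[
\omega_i=W(z|X_i),\qquad \Lambda=\{i:\omega_i<\lambda/t\},\qquad \sigma=\sum_{i\in\Lambda}\omega_i\le\lambda.
\]
Since $A$ is independent of the reads, the expected number of indices for which $z$ witnesses (a) is at most $\sigma\Pr[\mu(z)<\lambda/t]$. We claim that this is at most $\lambda/(Bb)$.

We may assume that $\sigma>\lambda/(Bb)$. The sum $\sum_{i\in\Lambda\cap A}\omega_i$ is at most $\mu(z)$. Its mean is $\sigma/b\ge2\lambda/t$, and its variance is at most $(\lambda/t)(\sigma/b)$. Chebyshev's inequality gives
\[
\Pr[\mu(z)<\lambda/t]\le\frac{4\lambda/t}{\sigma/b}\le\frac{4Bb^2}t=\frac1{Bb},
\]
which proves the claim. Since $\sum_z\lambda(z)\le BM$, case (a) contributes at most $M/b$.

For (b), a tuple satisfying the inequality has its sum contained in $Y_i$ with probability at most $W(z|X_i)<\prod_jW(z_j|X_i)/(bB^k)$. Over all tuples, these products sum to at most $B^k$. So each index satisfies (b) with probability at most $1/b$.
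\end{proof}

\begin{lemma}[Comparing the intensities]\label{lem:compare}
If $i$ is not exceptional, then
\[
\log\frac{q_\lambda(Y_i)}{q_\mu(Y_i)}\le J^*(X_i,Y_i)+k\log(tB)+\log b.
\]
For every $i$, the left side is at most $kb$.
\end{lemma}
\begin{proof}
Take a decomposition of $Y_i$ attaining $q_\lambda(Y_i)$. Since (a) fails, each part $z$ satisfies
\[
\min\{1,\lambda(z)\}\le t\,W(z|X_i)\qquad\text{or}\qquad
\min\{1,\lambda(z)\}\le t\min\{1,\mu(z)\}.
\]
Let $z_0$ be the sum of the parts satisfying the first inequality. Since (b) fails,
\[
q_\lambda(Y_i)\le t^k\,bB^k\,W(z_0|X_i)\,q_\mu(Y_i-z_0).
\]
On the other hand, \eqref{eq:super} and $\mu\ge m^*$ give $q_\mu(Y_i)\ge q_{m^*}(z_0)\,q_\mu(Y_i-z_0)$. Dividing proves the first claim. The second follows from $q_\lambda\le1$ and $q_\mu\ge2^{-kb}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $X_A=(X_i)_{i\in A}$. The set $A$ is independent of $(X,T)$, and $\Ent(X_A|A)\le b\,\E|A|=M$. Therefore
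\[
I(X;T)\le I(X;T,X_A\mid A)\le M+\Ent(T\mid A,X_A)-\Ent(T\mid X).
\]
Given $(A,X_A)$, the intensity $\mu$ is fixed and has mass at most $7b^2BM$. Lemma~\ref{lem:upper} gives
\[
\Ent(T\mid A,X_A)\le\sum_i\E\log\frac1{q_\mu(Y_i)}+O(M\log\log M).
\]
Given $X$, the $Y_i$ are independent, and $\Pr[y\subseteq T\mid X]\le k^kq_\lambda(y)$ by Lemma~\ref{lem:contain}. Lemma~\ref{lem:lower} gives
\[
\Ent(T\mid X)\ge\sum_i\E\log\frac1{q_\lambda(Y_i)}-Mk\log k.
\]
We subtract, and apply Lemmas~\ref{lem:exc} and~\ref{lem:compare} together with $J^*\ge0$:
\[
I(X;T)\le\sum_i\E J^*(X_i,Y_i)+\frac{2M}b\cdot kb+O(M\log\log M).
\]
By Lemma~\ref{lem:ref}, the sum is at most $M(\Phi^*+2)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Main guarantee]\label{thm:main}
Under the conventions of Section~\ref{sec:prelim}, every bounded strand channel has a deterministic code storing at least $\Capa-O(M\Delta)$ bits. For each message, with probability at least $1-\eps$, the decoder succeeds on every $T'$ with $T\subseteq T'\subseteq T^+$. Construction, encoding and decoding take deterministic time $\poly(M)$. Moreover,
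\[
|\Capa-M\Phi^*|=O(M\log\log M).
\]
\end{theorem}
\begin{proof}
Theorems~\ref{thm:code} and~\ref{thm:converse} and Lemma~\ref{lem:recover} give everything except the lower bound on $\Capa$. For that bound, apply Fano's inequality to the code with $\eps=1/b$. It stores at most $2bM$ bits, so the inequality loses only $O(M)$.
\end{proof}

\paragraph{Unboundedly many reads.}
Consider a channel that maps $x\in\Sigma^L$ to a finite multiset $Y^+$ of strings over a fixed alphabet. Call it \emph{computable} if, for multisets $z$ of $O(1)$ reads of length $O(L)$, the probabilities $\Pr[Y^+=z\mid x]$ and $\Pr[z\subseteq Y^+\mid x]$ can be approximated to any inverse-polynomial accuracy in time $\poly(M)$.

For example, a strand may pass through a memoryless insertion--deletion--substitution channel during synthesis, and then be read a Poisson number of times through a second such channel. With rational parameters this channel is computable: sum over intermediate strings of length $O(\log M)$, and evaluate each term by dynamic programming.

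\begin{corollary}[DNA storage]\label{cor:dna}
Let $L=\Theta(\log M)$. Suppose that, uniformly in $M$ and $x$, each moment of $|Y^+|$ is bounded and the expected total read length is $O(L)$. For every fixed $\delta>0$ and large $M$, there is a deterministic code storing at least
\[
\max_XI(X;T^+)-\delta ML
\]
bits with maximal error $M^{-\Omega(1)}$. If the channel is computable, construction, encoding and decoding take time $\poly(M)$. Otherwise they take this time given a table of $\poly(M)$ bits.
\end{corollary}
\begin{proof}
Fix a small $\eta>0$, and let $\mathcal R$ consist of the reads of length at most $kL$. By Markov's inequality, a large constant $k$ ensures that $\Pr[Y^+\notin\Z\mid x]\le\eta$. Round the probabilities $\Pr[Y^+=y\mid x]$, for $y\in\Z$, down to nonnegative rationals, losing at most $\eta$ in total. Set $Y=Y^+$ with these rounded probabilities. On the remaining event, of probability at most $2\eta$, \emph{discard} the strand by setting $Y=\varnothing$.

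For the envelope, round $\Pr[z\subseteq Y^+\mid x]$ up by at most $2^{-kb}$, without exceeding $1$. Its mass is at most $1+\max_x\E(1+|Y^+|)^k=O(1)$.

Let $Q$ be the set of discarded indices. Given $(Q,X_Q)$, the multiset $T^+-T$ is independent of $(X,T)$. Hence
\[
I(X;T^+)\le I(X;T,Q,X_Q)\le\Capa+M+2\eta ML\log|\Sigma|.
\]
Choose $\eta$ small in terms of $\delta$. Then apply Theorem~\ref{thm:main} with $T'=T^+$ and $\eps=M^{-\eta'}$ for a sufficiently small constant $\eta'>0$.
\end{proof}

\paragraph{One long string.}
Now let the input be a single string in $\Sigma^n$. Mark each position independently with a rational probability $p=\Theta(1/\log n)$. The \emph{torn-paper channel} cuts the string before each mark. The \emph{shotgun channel}, in its version with independent starting points, copies a fragment of a fixed length $\Theta(\log n)$ from each mark, stopping at the end of the string. In both, each fragment passes independently through a fixed discrete memoryless channel with rational probabilities. The decoder receives the multiset $F$ of noisy fragments.

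\begin{corollary}[Noisy torn paper and shotgun sequencing]\label{cor:long}
For either channel, every fixed $\delta>0$ and large $n$, there is a deterministic code storing at least $\max_XI(X;F)-\delta n$ bits with maximal error $n^{-\Omega(1)}$. Construction, encoding and decoding take time $\poly(n)$.
\end{corollary}
\begin{proof}
Choose sufficiently large constants $a_1$, $a_2$ and $k$, in this order. Put $\rho=\lceil a_1\log n\rceil$, $L=\lceil a_2\log n\rceil$ and $M=\lfloor n/(L+2\rho)\rfloor$. Fix a symbol $0\in\Sigma$. We concatenate the \emph{cells} $0^\rho x_i0^\rho$ and pad with zeros. Call the positions outside the strands $x_i$ \emph{guard positions}. The decoder ignores reads longer than $\rho$.

\emph{Recovery.} Call a fragment \emph{inner} for cell $i$ if it has length at most $\rho$ and meets $x_i$. Such fragments depend only on the marks in that cell. Let $Y_i$ consist of their reads if there are at most $k$, and let $Y_i=\varnothing$ otherwise.

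Every other fragment of length at most $\rho$ is a string of zeros. Let $Y_i^+$ consist of all inner reads of cell $i$, together with $2(L+2\rho)$ independent noisy copies of $0^j$ for each $j\le\rho$. This provides a separate copy for each starting position and length. Since the noise is independent of the marks, we can couple these copies with the real channel so that the retained reads lie between $T$ and $T^+$.

For a read $r$, let $\nu(r|x)$ be the sum, over all intervals of the cell and all the added zero strings, of the probability that the memoryless channel turns that string into $r$. By a union bound, $W(z|x)=\min\{1,\prod_{r\in z}\nu(r|x)\}$ is an envelope, and its mass is $\log^{O(1)}n$. The law of $Y$ is computed by enumerating the $\poly(n)$ markings of a cell. So Theorem~\ref{thm:main} applies.

\emph{Length.} Take any distribution of $X\in\Sigma^n$, and let $T$ be the pool obtained after overwriting its guard positions by zeros. Generate $F$ and $T$ with the same marks, and with the same noise on fragments that avoid the guards. They can then differ only in three kinds of fragments.
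\begin{itemize}
\item Fragments longer than $\rho$ occur only for torn paper. Their expected total length is at most $2n(1-p)^{\rho/2}$.
\item Shorter fragments meeting a guard lie in a fixed set of $O(M\rho+L)$ positions. Each position is covered $O(1)$ times in expectation.
\item Inner fragments of a cell having more than $k$ of them have expected total length at most $\rho\,\E[K^2]/k$ per cell. Here $K$ counts the marks in a cell, and $\E[K^2]$ is bounded independently of $k$ and $n$.
\end{itemize}
For any fixed $\eta>0$, our constants make the total at most $\eta n$. Listing the reads to add to $T$ and to remove from it takes $O(\eta n)$ bits in expectation and determines $F$. Thus
\[
I(X;F)\le I(X;T)+O(\eta n)\le\Capa+O(\eta n).
\]
Choose $\eta$ small in terms of $\delta$, and take $\eps=M^{-\eta'}$ for a sufficiently small constant $\eta'>0$.
\end{proof}

\section{AI disclosure}
This paper, including its proofs, was written by Claude, an AI system made by Anthropic. It has not been refereed or formally verified. No step depends on a numerical computation.

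\appendix
\section{Proofs of the probabilistic tools}\label{app}

\paragraph{Containment (Lemma~\ref{lem:contain}).}
\begin{proof}
Suppose that $y\subseteq T^+$. Match the elements of $y$ to distinct reads of $T^+$, and group them by strand. This gives a partition whose blocks lie in $Y_i^+$ for distinct indices $i$. Keep only the conditions on light blocks. Independence across strands and a union bound give the first claim.

For the second claim, fix $\Pi$. It has at most $k$ blocks, so the expectation of each product factors. Dropping the requirement that $\varphi$ be injective bounds the expected inner sum by
\[
\prod_{z\text{ light}}\ \sum_i\E W(z|x_i)\le\prod_{z\in\Pi}\min\{1,m(z)\}\le q_m(y).
\]
There are at most $k^k$ partitions.
\end{proof}

\paragraph{Pool entropy from above (Lemma~\ref{lem:upper}).}
\begin{proof}
Split each $Y_i$ by a fixed decomposition attaining $q_m(Y_i)$. Let $n_z$ count the parts equal to $z$, over all $i$. These counts determine the pool. Put $\theta_z=\min\{1,m(z)\}/(2\Gamma)$, so that $\theta_z\le1/2$ and $\sum_z\theta_z\le M/2$.

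Compare the law of $(n_z)_z$ with the product of geometric laws $\prod_z(1-\theta_z)\theta_z^{n_z}$. Since relative entropy is nonnegative,
\[
\Ent((n_z)_z)\le\sum_z\log\frac1{1-\theta_z}+\E\sum_zn_z\log\frac1{\theta_z}.
\]
The first sum is at most $\sum_z2\theta_z\le M$. The parts of $Y_i$ contribute at most $\log(1/q_m(Y_i))+k\log(2\Gamma)$ to the second.
\end{proof}

\paragraph{Pool entropy from below (Lemma~\ref{lem:lower}).}
\begin{proof}
Independence of the $Y_i$ gives
\[
\Ent(T)\ge I(Y_1,\dots,Y_M;T)\ge\sum_iI(Y_i;T).
\]
Given $Y_i=y$, the law of $T$ is supported on the event $\{y\subseteq T\}$, whose unconditional probability is $p(y)$. Its relative entropy from the unconditional law is therefore at least $\log(1/p(y))$. Averaging over $y$ gives $I(Y_i;T)\ge\E\log(1/p(Y_i))$.
\end{proof}

\paragraph{Small bias (Lemma~\ref{lem:bias}).}
\begin{proof}
Every $\F_2$-linear form on $\F_{2^f}$ is $\xi\mapsto\operatorname{Tr}(e\xi)$ for a unique $e$. So, up to a sign determined by $a$,
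\[
\chi(v)=(-1)^{\operatorname{Tr}(e\alpha+\beta P(\alpha))},
\]
where $P$ has degree at most $N$ and $(e,P)\ne(0,0)$. If $P=0$, averaging over $\alpha$ gives zero. Otherwise, averaging over $\beta$ gives zero unless $\alpha$ is a root of $P$. That event has probability at most $N2^{-f}$.
\end{proof}

\end{document}
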